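\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Hq}{\mathtt{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mX}{\mathtt{X}}
\newcommand{\mY}{\mathtt{Y}}
\newcommand{\mZ}{\mathtt{Z}}
\newcommand{\Sg}{\mathfrak{S}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\title{Locally toroidal polytopes of rank six\\ and the Hurwitz quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gr\"unbaum's problem on locally toroidal regular polytopes in rank $6$, using the realization of the relevant hyperbolic Weyl groups over the Hurwitz integers. For the universal polytopes $\{\{3,4,3,3\}_{\bs},\{4,3,3,4\}_{\bt}\}$ with $t\geq4$ we decide existence and finiteness for all but six pairs of parameters. Four new finite polytopes appear, two of whose groups involve $PSL_2(11)^4$. They disprove the conjecture of McMullen and Schulte for this type. The universal polytopes of the other two types of rank $6$ are shown to exist and to be infinite whenever their parameters have length at least $5$.
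\end{abstract}

\section{Introduction}

In \cite{MS96}, and again in Chapter 12 of \cite{ARP}, McMullen and Schulte took up the highest rank case of a problem of Gr\"unbaum \cite{Gr}. The problem is to classify the abstract regular polytopes whose facets and vertex-figures are spheres or tori, but not all spheres. Such polytopes have rank at most $6$. Up to duality, the universal ones of rank $6$ are
\begin{align*}
\cP_1(\bs)&=\{\{3,3,3,4\},\{3,3,4,3\}_{\bs}\},\\
\cP_2(\bs,\bs')&=\{\{3,3,4,3\}_{\bs},\{3,4,3,3\}_{\bs'}\},\\
\cP_3(\bs,\bt)&=\{\{3,4,3,3\}_{\bs},\{4,3,3,4\}_{\bt}\}.
\end{align*}
Here $\bs$ and $\bs'$ have the form $(s,0,0,0)$ or $(s,s,0,0)$ with $s\geq2$, and $\bt$ is $(t,0,0,0)$, $(t,t,0,0)$ or $(t,t,t,t)$ with $t\geq2$. For each choice one has to decide whether the polytope exists and whether it is finite. McMullen and Schulte listed the finite examples known to them and conjectured that the lists are complete. The classification is Problem 18 in the collection of Schulte and Weiss \cite{SW}.

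Monson and Schulte \cite{MoS1,MoS2} then proved, by modular reduction, that $\cP_1(\bs)$ always exists. Their method also gives existence in the other two types when both parameters come from one modulus. Its groups are finite, so it cannot show that a universal polytope is infinite. Pasechnik \cite{Pa} corrected the list for $\cP_2$, adding an example found by coset enumeration and removing two series.

The Coxeter groups behind $\cP_1$ and $\cP_3$ are the Weyl groups of the hyperbolic Kac--Moody algebras $F_4^{++}$ and $C_4^{++}$. Feingold, Kleinschmidt and Nicolai \cite{FKN} described these as modular groups acting on Hermitian $(2\times2)$ matrices over the quaternions; see also Johnson and Weiss \cite{JW}. In the present work we bring this description to bear on Gr\"unbaum's problem. The parameter $\bs$ becomes a two-sided ideal $\fa$ of the Hurwitz integers $\Hq$, and the curvature conditions we need become statements about norms modulo $\fa$. The quotient $\Hq\to\mathbb F_4$, used in \cite{FKN} to define a determinant, accounts for the new finite examples. Our main result is the following.

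\begin{thm}\label{main}
Let $t\geq4$, and assume $t\neq5,7$ if $\bs=(3,0,0,0)$.
\begin{itemize}
\item[(a)] $\cP_3(\bs,\bt)$ fails to exist exactly when $\bs=(2,0,0,0)$ and $\bt=(t,0,0,0)$ with $t$ odd.
\item[(b)] When it exists, it is finite exactly in the five cases of table~\ref{tab}.
\end{itemize}
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
$\bs$&$\bt$&Facets&Order of the group\\\hline
$(2,0,0,0)$&$(4,0,0,0)$&$2^{16}$&$2^{27}\cdot3^2$\\
$(2,0,0,0)$&$(4,4,0,0)$&$2^{19}$&$2^{30}\cdot3^2$\\
$(2,0,0,0)$&$(4,4,4,4)$&$2^{28}$&$2^{39}\cdot3^2$\\
$(2,0,0,0)$&$(5,5,0,0)$&$660^4/32$&$2^{6}\cdot3^2\cdot660^4$\\
$(2,0,0,0)$&$(5,5,5,5)$&$4\cdot660^4$&$2^{13}\cdot3^2\cdot660^4$\\\hline
\end{tabular}
\caption{\label{tab}\em Finite universal polytopes of type $\{3,4,3,3,4\}$ with $t\geq4$.}
\end{table}

Only the first row occurs in \cite[Section 12E]{ARP}, so the conjecture is false for this type. The last two groups have four composition factors $PSL_2(11)$. For other parameters we prove

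\begin{thm}\label{second}
\begin{itemize}
\item[(a)] Let $t=3$. Then $\cP_3(\bs,\bt)$ does not exist for $\bs=(2,0,0,0)$. It exists and is infinite for $|\bs|\geq9$.
\item[(b)] $\cP_2(\bs,\bs')$ exists and is infinite if $|\bs|,|\bs'|\geq5$.
\item[(c)] $\cP_1(\bs)$ is infinite if $|\bs|\geq5$.
\end{itemize}
\end{thm}

These results do not finish Problem 18. Among the pairs $(\bs,\bt)$ with $t\geq3$ they leave out $39$. We also do not treat $t=2$, or parameters of length less than $5$ in the first two types. No computer calculation is used.

Several of our tools are due to others. The reduction to a Coxeter group for $\bt=(t,0,0,0)$ with $t$ even is the twisting construction of \cite[Chapter 8]{ARP}, and we claim no novelty for that case. For odd $t$ we adapt the Davis complex \cite{Da} to polygons with an odd number of sides and apply Moussong's lemma \cite{Mou}. Lemma~\ref{horo} is an orbifold form of the Gromov--Thurston $2\pi$-theorem, as extended by Mosher and Sageev and by Fujiwara and Manning (see \cite{FM}). The homomorphism in Section~\ref{fivesec} follows Millson's idea \cite{Mi} of counting intersections with totally geodesic hypersurfaces.

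Section~\ref{hursec} describes the three Coxeter groups in terms of quaternions. Section~\ref{curvsec} contains the general results on non-positive curvature. Type $\{3,4,3,3,4\}$ is treated in Section~\ref{threesec} and the other two types in Section~\ref{othersec}.

\section{Hurwitz integers and hyperbolic Weyl groups}\label{hursec}

\subsection{Ideals and toroids}

We write $q=q_0+q_1i+q_2j+q_3k$, call $|q|^2$ the norm of $q$, and put $(p,q)=p\bar q+q\bar p$. The ring $\Hq$ consists of the quaternions with all coordinates in $\Z$ or all in $\Z+\frac12$. Its elements of even norm form the two-sided ideal $\fp=(1+i)\Hq$, which is the commutator ideal of \cite{FKN}. One has
\[
\Hq/\fp\cong\mathbb F_4,\qquad \fp^2=2\Hq,\qquad(\fp,\Hq)\subset2\Z .
\]
The orthogonal group of the lattice $\Hq$ is $W(F_4)$. It is transitive on the elements of norm $1$, $2$ and $3$, which number $24$, $24$ and $96$.

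The group $E=\Hq\rtimes W(F_4)$ is the Coxeter group $[3,3,4,3]$. Its generators $\rho_1,\dots,\rho_5$ are the reflections in
\[
2q_0=1,\qquad q_0=q_1+q_2+q_3,\qquad q_3=0,\qquad q_2=q_3,\qquad q_1=q_2 .
\]
We denote translation by $a$ by $T_a$. The $W(F_4)$-orbit of $\bs$ spans the ideal $\fa=s\Hq$ or $\fa=s\fp$, whose shortest non-zero elements have length $|\bs|$. The toroid $\{3,3,4,3\}_{\bs}$ and its dual have the group $E/\fa$.

By a \emph{cell} we mean an image under $E$ of the cross-polytope $\beta$ with vertices
\[
0,\quad1+i,\quad1,\quad i,\quad\tfrac12(1+i\pm j\pm k).
\]
Its stabilizer is $E_\beta=\langle\rho_1,\dots,\rho_4\rangle\cong W(B_4)$. A cell has four diagonals, one in each coset of $\fp$. Every pair $u,v\in\Hq$ with $|u-v|^2=2$ is a diagonal of a cell. The reflection $r_{uv}$ exchanging $u$ and $v$ lies in $E$, and
\begin{equation}\label{refl}
r_{0v}(w)=w+\tfrac12\big(|w-v|^2-|w|^2\big)\,v .
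\end{equation}

\subsection{Hermitian matrices}

Following \cite{FKN} we consider the matrices
\[
\mX=(x^+,x^-,z)=\begin{bmatrix}x^+&z\\ \bar z&x^-\end{bmatrix},\qquad(\mX,\mX)=-2\det\mX=2(|z|^2-x^+x^-),
\]
and the lattice $\Lambda$ given by $x^\pm\in\Z$, $z\in\Hq$. The group $W(F_4)$ acts on $z$. The translation $T_a$ acts by $\mX\mapsto S\mX S^\dagger$ with $S=\left[\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right]$, that is,
\begin{equation}\label{transl}
T_a(x^+,x^-,z)=\big(x^++(z,a)+x^-|a|^2,\;x^-,\;z+x^-a\big).
\end{equation}
Let $\rho_0$ exchange $x^+$ and $x^-$. Then $W_1=\langle\rho_0,\dots,\rho_5\rangle$ is $W(F_4^{++})=[3,3,3,4,3]$, and it preserves $\Lambda$.

Hyperbolic $5$-space is the positive sheet of $(\mX,\mX)=-2$. The point at height $h$ above $q$ in the upper half-space is $h^{-1}(|q|^2+h^2,1,q)$, and $\rho_0$ is inversion in the unit sphere. A positive null vector $e$ defines the horoball $B(e)=\{\mX:-(\mX,e)\leq1\}$. For $e_\infty=(1,0,0)$ this is $h\geq1$. In any dimension, with the same normalization, the signed distance between two such horoballs is
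\begin{equation}\label{dist}
d\big(B(e),B(e')\big)=\log|(e,e')| .
\end{equation}
Since $\Lambda$ is integral, the images of $B(e_\infty)$ under $W_1$ have disjoint interiors. We call them \emph{Ford balls}. Those at $\infty$ and $0$ are tangent.

\subsection{The other two Coxeter groups}\label{subsec}

Put $\rho_6=\rho_0\,r_{0,1+i}\,\rho_0$. Then $W_2=\langle\rho_1,\dots,\rho_6\rangle$ is $[3,3,4,3,3]$, and its simplex has the ideal vertices $\infty$ and $0$. The translation lattice at $\infty$ is $\Hq$. The one at $0$ becomes $\fp$ after conjugation by $\rho_0$. The reflection $\rho_6$ changes a vector of $\Lambda$ by a multiple of $(0,2,1+i)$. Hence $W_2$ preserves $x^-$ modulo $2$, and
\begin{equation}\label{even}
(e,e')\in2\Z\qquad\text{for }e,e'\in W_2\,e_\infty .
\end{equation}

Next let $\tau_0=\rho_0$, and let $\tau_1,\dots,\tau_5$ be the reflections in
\[
2q_0=1,\qquad q_0=q_1,\qquad q_1=q_2,\qquad q_2=q_3,\qquad q_3=0 .
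\]
They generate $W_3=[3,4,3,3,4]\cong W(C_4^{++})$, with ideal vertices $\infty$ and $\omega=\frac12(1+i+j+k)$. The translation lattice at $\infty$ is $\Z^4$. The element $\rho_0T_{-\omega}$ sends $\omega$ to $\infty$. It sends the mirrors of $\tau_0,\dots,\tau_3$ to hyperplanes meeting at $-k$, and that of $\tau_4$ to $q_2=q_3$. So the translation lattice at $\omega$ becomes the span of the orbit of $j-k$, which is $\fp$. Both $W_2$ and $W_3$ have finite covolume, and hence finite index in $W_1$.

The group attached to $\cP_n$ is the quotient of $W_n$ by the normal closure of the translations specified by the parameters. We use the standard criterion \cite[Sections 2E and 4A]{ARP}. The polytope exists if and only if the prescribed groups of the facet and the vertex-figure embed in this quotient, and meet there in the subgroup generated by their four common generators. The quotient is then its automorphism group.

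\section{Quotients of non-positive curvature}\label{curvsec}

\subsection{A developability criterion}

A theorem of Gromov and Haefliger \cite[Theorem III.$\mathcal G$.2.15]{BH} states that a connected, complete, Hausdorff groupoid of local isometries of non-positive curvature is equivalent to the groupoid of an isometric action on a complete CAT(0) space. We need it in the following form.

\begin{lemma}\label{dev}
Let $\Gamma$ act by isometries on a complete, simply connected length space $Y$. For each $y\in Y$ let $N_y$ be a subgroup of finite index in the stabilizer $\Gamma_y$, with $N_{gy}=gN_yg^{-1}$. Suppose that $y$ is the center of an open ball $U_y$ such that
\begin{itemize}
\item[(i)] $gU_y\cap U_y=\emptyset$ for $g\notin\Gamma_y$,
\item[(ii)] $N_{y'}=N_y\cap\Gamma_{y'}$ for $y'\in U_y$,
\item[(iii)] $U_y/N_y$ is CAT(0).
\end{itemize}
Let $N$ be generated by all the $N_y$. Then $N\cap\Gamma_y=N_y$ for all $y$, and $Y/N$ is a complete CAT(0) space.
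\end{lemma}

\begin{pf}
Take the disjoint union of the $U_y/N_y$ as a space of objects. The arrows from $U_y/N_y$ to $U_{y'}/N_{y'}$ are the pairs $(g,p)$ with $p\in U_y$ and $gp\in U_{y'}$, modulo $(g,p)\sim(n'gn^{-1},np)$ for $n\in N_y$, $n'\in N_{y'}$. By (i) and (ii) this is a Hausdorff groupoid of local isometries, with isotropy groups $\Gamma_y/N_y$ and complete orbit space $Y/\Gamma$. By (iii) it comes from an action of a group $\Gamma'$ on a CAT(0) space $X$.

As $Y$ is simply connected, the projections $U_y\to U_y/N_y$ lift to a map $Y\to X$. This map is equivariant for a homomorphism $\Gamma\to\Gamma'$ whose kernel meets each $\Gamma_y$ in $N_y$. So $N\cap\Gamma_y=N_y$, and $Y/N\to X$ is a local isometry of complete spaces. It is therefore a covering, and hence an isometry.
\end{pf}

We will also use that a finite group of isometries of a complete CAT(0) space fixes a point, and that in such a space local geodesics are the unique geodesics between their endpoints.

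\subsection{Horoballs}

\begin{lemma}\label{horo}
Let $\Gamma$ be a discrete group of isometries of a hyperbolic space. Suppose that it preserves a family of horoballs with disjoint interiors, two of which, $B_0$ and $B_1$, are tangent. For each member $B$ let $N_B$ be a subgroup of finite index in $\Gamma_B$, with $N_{gB}=gN_Bg^{-1}$. Assume that $\Gamma_B$ fixes no point of $\partial B/N_B$, and that for some $\ell>2\pi$ the non-trivial elements of each $N_B$ move every point of $\partial B$ through a Euclidean distance of at least $\ell$.

Then the quotient $G$ of $\Gamma$ by all the $N_B$ is infinite. The groups $\Gamma_B/N_B$ and the finite subgroups of $\Gamma$ embed in $G$. The images of $\Gamma_{B_0}$ and $\Gamma_{B_1}$ meet in the image of $\Gamma_{B_0}\cap\Gamma_{B_1}$.
\end{lemma}

\begin{pf}
Shrink all the horoballs slightly, keeping $\ell>2\pi$, and put $\lambda=2\pi/\ell$. For $1<b<1/\lambda$ there is a smooth convex function $f$ on $[0,b]$ equal to $\lambda r$ near $0$ and to $e^{r-b}$ near $b$. Replace each $B$ by the cone over $\partial B$ with metric $dr^2+f(r)^2ds^2$. The resulting space $Y$ is complete and simply connected. In the cones the sectional curvatures lie between $-f''/f$ and $-(f'/f)^2$, so they are non-positive.

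Put $N_y=N_B$ at the apex of $B$ and $N_y=1$ elsewhere. Near an apex the quotient by $N_B$ is the Euclidean cone over a flat manifold with no essential loop shorter than $2\pi$. Such a manifold is CAT(1), so the cone is CAT(0). Lemma~\ref{dev} applies and gives the embeddings.

In $Y/N$ the group $\Gamma_B$ fixes no direction at its apex, so it fixes no other point. The apices of $B_0$ and $B_1$ are joined by a local geodesic through the former point of tangency, so they are distinct. Thus $G$ has no fixed point and is infinite. An element fixing both apices fixes this geodesic pointwise, and therefore comes from $\Gamma_{B_0}\cap\Gamma_{B_1}$.
\end{pf}

\subsection{Odd polygons}\label{polysec}

Let $t\geq5$ be odd. Let a finite group $F$ act transitively on a set $V$, preserving two disjoint, symmetric, irreflexive relations $\perp$ and $\sim$. For $u\sim v$ let $r_{uv}=r_{vu}\in F$ be an involution exchanging $u$ and $v$, with $fr_{uv}f^{-1}=r_{fu,fv}$. We assume:
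\begin{itemize}
\item[(A)] $r_{uv}$ fixes every $w$ with $w\perp u$ and $w\perp v$;
\item[(B)] if $t\leq7$, there is no triple $u\sim v\sim w$ with $u\perp w$;
\item[(C)] if $t=5$, then $r_{uv}$ fixes every $w$ with $w\sim u$ and $w\sim v$.
\end{itemize}
Let $R$ be the right-angled Coxeter group on generators $x_v$, $v\in V$, where $x_u$ and $x_v$ commute if $u\perp v$. Let $G$ be the quotient of $R\rtimes F$ by the relations $(x_ur_{uv})^t=1$.

Put $c_{vv}=1$, $c_{uv}=0$ for $u\perp v$, $c_{uv}=-\cos(2\pi/t)$ for $u\sim v$, and $c_{uv}=-1$ otherwise. Call $\sigma\subset V$ \emph{spherical} if the matrix $(c_{uv})_{u,v\in\sigma}$ is positive definite. The empty set is included. A spherical set contains no triple as in (B), since $2\cos^2(2\pi/t)>1$ for $t\geq9$. So it is a union of mutually orthogonal $\sim$-cliques. A clique of size $n$ is spherical if and only if $(n-1)\cos(2\pi/t)<1$. This means $n\leq2$ for $t\geq7$ and $n\leq4$ for $t=5$.

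To these cliques we assign the segment, the regular $t$-gon, the dodecahedron and the $120$-cell, all with unit edges. Let $Q_\sigma$ be the product of the polytopes of the cliques of $\sigma$. We give it a base vertex and label the edges there by $\sigma$, so that their Gram matrix is $(c_{uv})$. For $\sigma'\subset\sigma$, the polytope $Q_{\sigma'}$ is a face of $Q_\sigma$.

Let $R_\sigma=\langle x_v:v\in\sigma\rangle$, let $F_\sigma$ be the stabilizer of $\sigma$, and put $H_\sigma=R_\sigma\rtimes F_\sigma$. This group acts on $Q_\sigma$: the generator $x_v$ is the reflection reversing the edge $v$, and $F_\sigma$ permutes the edges at the base vertex.

\begin{lemma}\label{poly}
The group $F$ embeds in $G$. For spherical $\sigma$, the action of $H_\sigma$ on $Q_\sigma$ factors through its image in $G$, and the elements of that image which lie in $F$ fix the base vertex. If $V$ is not spherical, then $G$ is infinite.
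\end{lemma}

\begin{pf}
By (A) and (C), each $r_{uv}$ with $u,v\in\sigma$ acts on $\sigma$ as a transposition. By equivariance these elements conjugate one another as transpositions do. Hence they generate a group $S_\sigma$ isomorphic to the product of the symmetric groups of the cliques. Then $R_\sigma\rtimes S_\sigma$ is a product of Coxeter groups $[\infty,3,\dots,3]$, whereas the factors of $Q_\sigma$ have symmetry groups $[t,3,\dots,3]$. So the kernel $K_\sigma$ of the action of $R_\sigma\rtimes S_\sigma$ on $Q_\sigma$ is normally generated by the elements $(x_ur_{uv})^t$ with $u,v\in\sigma$.

The group $K_\sigma$ is normal of finite index in $H_\sigma$ and meets $F$ trivially. The stabilizer of the base vertex in $H_\sigma$ is $K_\sigma F_\sigma$. For $\sigma'\subset\sigma$ we have
\begin{equation}\label{compat}
K_\sigma\cap H_{\sigma'}=K_{\sigma'} .
\end{equation}
Indeed, $K_{\sigma'}\subset K_\sigma$. Conversely, an element of the left side fixes the base vertex of $Q_{\sigma'}$, so it equals $kf$ with $k\in K_{\sigma'}$ and $f\in K_\sigma\cap F=1$.

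Let $Y$ be the order complex of the poset of cosets $gR_\sigma$, with $g\in R$ and $\sigma$ spherical. It is simply connected because $R$ is the direct limit of the $R_\sigma$ \cite[Chapter II.12]{BH}. The group $\Gamma=R\rtimes F$ acts on $Y$, and the stabilizer of the vertex $R_\sigma$ is $H_\sigma$. Give the simplex $gR_{\sigma_0}\subset\dots\subset gR_{\sigma_n}$ the metric of the Euclidean simplex spanned by the centers of $Q_{\sigma_0},\dots,Q_{\sigma_n}$. For $y$ in its interior put $N_y=gK_{\sigma_0}g^{-1}$. Then $\Gamma/N=G$. There are finitely many shapes of simplices, so $Y$ is complete and condition (i) of Lemma~\ref{dev} holds. Condition (ii) is (\ref{compat}).

To check (iii), take $g=1$. Send each coset $hR_\sigma\subset R_{\sigma_0}$ to the face $hQ_\sigma$ of $Q_{\sigma_0}$. Every chain of faces is the image of a chain of cosets. Two chains have the same image exactly when they are equivalent under $K_{\sigma_0}$. This follows because $R_\sigma$ is transitive on the vertices of $Q_\sigma$ and the base vertex has stabilizer $K_{\sigma_0}F_{\sigma_0}$. The cosets containing $R_{\sigma_0}$ are the $R_\sigma$ with $\sigma\supset\sigma_0$, and $K_{\sigma_0}$ fixes them.

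It follows that $U_y/N_y$ is a ball about an interior point of $Q_{\sigma_n}$ in the union of all the $Q_\sigma$. The link of the base vertex in this union is the complex $L$ of spherical sets, whose edges have length at least $\pi/2$. Moussong's lemma \cite{Mou}, \cite[Appendix I]{Da} says that such a complex is CAT(1) if every set of pairwise adjacent vertices with positive definite Gram matrix spans a simplex. This holds for $L$ by definition. So $L$ and its links are CAT(1), and (iii) follows.

Lemma~\ref{dev} now gives $N\cap H_\sigma=K_\sigma$, and in particular $N\cap F=1$. An element of $G$ in the images of both $F$ and $H_\sigma$ fixes the vertices $R_\emptyset$ and $R_\sigma$ of $Y/N$. So it fixes the geodesic edge between them, and hence the base vertex of $Q_\sigma$.

If $G$ is finite it fixes a point of $Y/N$, and therefore a vertex $R_\sigma$. Then $F$ fixes the edge from $R_\emptyset$ to $R_\sigma$, so it preserves $\sigma$. Thus $\sigma=\emptyset$ or $\sigma=V$. The first is impossible, since $x_v$ moves the base vertex of $Q_{\{v\}}$ and so does not lie in $F$.
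\end{pf}

\section{Type $\{3,4,3,3,4\}$}\label{threesec}

\subsection{A presentation over $\Hq/\fa$}

We identify the facet group $\langle\tau_0,\dots,\tau_4\rangle$ with $E$ by $\tau_n\mapsto\rho_{5-n}$. The generator $\tau_5$ commutes with the stabilizer $W(F_4)$ of $0$, so its $E$-conjugates $x_v$ are indexed by $v\in\Hq$. The only other relation, $(\tau_4\tau_5)^4=1$, says that $x_0$ and $x_1$ commute.

Now put $F=E/\fa$ and $V=\Hq/\fa$. Write $u\perp v$ if $u-v$ is represented by an element of norm $1$, and $u\sim v$ if it is represented by an element of norm $2$. These relations are disjoint, because $\fa$ has no element of norm $1$, $3$ or $5$. The quotient of $W_3$ by the facet relation is $R\rtimes F$, with $R$ as in Section~\ref{polysec}.

Let $\{u_\nu,v_\nu\}$, $1\leq\nu\leq4$, be the diagonals of $\beta$, with reflections $r_\nu$. The vertex group $C=\langle\tau_1,\dots,\tau_5\rangle\cong\Z^4\rtimes W(B_4)$ is generated by $E_\beta$ and $x_0$. The standard basis of its translation lattice is $y_\nu=x_{u_\nu}r_\nu$. If $\bt$ has $l$ non-zero entries, the group attached to $\cP_3(\bs,\bt)$ is therefore
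\begin{equation}\label{pres}
G_l=(R\rtimes F)\big/\langle\!\langle\,y_1^t\cdots y_l^t\,\rangle\!\rangle,\qquad l=1,2,4 .
\end{equation}
There are surjections $G_4\to G_2\to G_1$. The $F$-conjugates of the relator are the corresponding words for $l$ diagonals of any cell. For a diagonal $\{u,v\}$ with reflection $r$ we have
\begin{equation}\label{power}
(x_ur)^t=\begin{cases}(x_ux_v)^{t/2}&\text{for $t$ even,}\\ w_{uv}\,r&\text{for $t$ odd,}\end{cases}
\qquad w_{uv}=(x_ux_v)^{(t-1)/2}x_u .
\end{equation}

\begin{lemma}\label{lift}
Let $t\geq3$. Then $y_1^t\neq1$ in $G_2$, and $y_1^ty_2^t\neq1$ in $G_4$. If the polytope exists for one value of $l$, then it exists for the larger values.
\end{lemma}

\begin{pf}
Let $t$ be odd. For $G_2$ use the character which is $-1$ on all $x_v$ and trivial on $F$. For $G_4$ send all $x_v$ to $1$, and $F$ to its linear part in $W(F_4)/\{\pm1\}$. This kills $r_1r_2r_3r_4$ but not $r_1r_2$.

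Let $t=2m$. We claim that for any choice of signs $\chi_{uv}=\chi_{vu}$ on the pairs $u\sim v$, the group $R$ has a representation with $(x_ux_v)^m=\chi_{uv}$. For $m=2$ take involutions which anticommute when $\chi_{uv}=-1$ and commute otherwise. For $m\geq3$ consider the real Clifford algebra with $e_v^2=1$ and
\[
e_ue_v+e_ve_u=\begin{cases}2\cos(\pi/m)&\text{if $u\sim v$ and $\chi_{uv}=-1$,}\\2\cos(2\pi/m)&\text{if $u\sim v$ and $\chi_{uv}=1$,}\\0&\text{for all other $u\neq v$.}\end{cases}
\]
The quadratic equation satisfied by $e_ue_v$ gives $(e_ue_v)^m=\chi_{uv}$. Let $e'_v$ be defined in the same way with all signs $+1$. Then $x_v\mapsto e_v\otimes e'_v$ is as claimed.

For $l=2$ take all signs $-1$. For $l=4$ and $\fa\subset\fp$, take $-1$ exactly on the pairs in two chosen cosets of $\fp$. For $l=4$ and $\fa\not\subset\fp$, take $-1$ exactly on the pairs with difference $\pm1\pm i$. In the last two cases every cell has zero or two diagonals of sign $-1$, and $\beta$ has two. So all $F$-conjugates of the relator are killed, while a conjugate of the element in question is not.

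Suppose that the polytope exists for $l_0<l$. Then $F$ embeds in $G_l$ and meets the image of $C$ in $E_\beta$, because this is so in the quotient $G_{l_0}$. The kernel of $C\to G_l$ is a $W(B_4)$-invariant lattice between $t\Z^4$ and the prescribed one. The only such lattices are those belonging to $l=1,2,4$, and the first assertion rules out the larger ones.
\end{pf}

\subsection{Even $t$}

We first describe $V$ for $\fa=2\Hq$. It has $16$ elements. The twelve classes outside $\fp$ are represented by the pairs $\pm\varepsilon$ of units. The non-zero classes in $\fp$ are
\[
d_1=1+i,\qquad d_2=1+j,\qquad d_3=1+k .
\]
So $u\sim v$ for distinct elements of one coset of $\fp$, and $u\perp v$ for different cosets. Thus $R$ is a direct product of four factors indexed by $\mathbb F_4$.

The four diagonals of a cell have the same difference $d$ in $V$, which we call its \emph{direction}. Each coset contains two pairs of direction $d$, and a cell selects one of them. The $16$ cells of direction $d_1$ have the centers
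\begin{equation}\label{centers}
\tfrac12(\pm1\pm i),\qquad\tfrac12(\pm j\pm k),\qquad\text{and their translates by }1+j .
\end{equation}
Listing their vertices shows the following. \emph{The selections made by the cells of a given direction are exactly those which differ from one of them in an even number of cosets.}

\begin{prop}\label{evenprop}
For even $t\geq4$ the polytope $\cP_3(\bs,\bt)$ exists. It is finite if and only if $\fa=2\Hq$ and $t=4$. It then has $2^{16}$, $2^{19}$ or $2^{28}$ facets for $l=1$, $2$ or $4$.
\end{prop}

\begin{pf}
By (\ref{power}) we have $G_1=R'\rtimes F$, where $R'$ is the Coxeter group on $V$ with label $2$ for $\perp$, label $t/2$ for $\sim$, and label $\infty$ otherwise. The image of $C$ is $R'_\beta\rtimes E_\beta$, where the parabolic subgroup $R'_\beta$ has order $t^4$. This image has the required order $384t^4$ and meets $F$ in $E_\beta$. With Lemma~\ref{lift} we obtain existence.

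If $\fa\neq2\Hq$ then $|V|\geq64$, while each element is related to at most $48$ others, so some label is $\infty$. If $\fa=2\Hq$ and $t\geq6$, the diagram contains a triangle. In both cases $G_1$ is infinite, and so are $G_2$ and $G_4$.

Let $\fa=2\Hq$ and $t=4$. In $G_4$ each commutator $(x_ux_v)^2$ with $u\sim v$ equals a product of elements from the other three cosets, so it is central. Making these $24$ commutators central turns $R$ into a group of order $2^{16+24}$. Each direction accounts for eight of them. The relations for $l=4$ have rank four on these eight, by the parity statement above. The relations for $l=2$ make all eight equal, and those for $l=1$ kill them. So $F$ has index $2^{16+12}$, $2^{16+3}$ or $2^{16}$.
\end{pf}

\subsection{Odd $t$, $\fa\neq2\Hq$}

\begin{prop}\label{oddprop}
Let $t\geq5$ be odd and $\fa\neq2\Hq$. If $\fa=3\Hq$, assume $t\geq9$. Then $\cP_3(\bs,\bt)$ exists and is infinite.
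\end{prop}

\begin{pf}
We check the hypotheses of Lemma~\ref{poly}. Two distinct elements of norm $2$ are congruent modulo $\fa$ only if $\fa=2\fp$ and they are $\pm v$. In that case $r_{0,v}r_{0,-v}=T_{2v}$ is trivial in $F$. So $r_{uv}\in F$ depends only on the pair $u\sim v$ in $V$.

For (A) and (C) we may take $u=0$. Let $|v|^2=2$ and $|w|^2=|w'|^2\in\{1,2\}$, and suppose that $a=w-v-w'$ lies in $\fa$. We must show that $r_{0v}(w)\equiv w$ modulo $\fa$. If $a=0$ this follows from (\ref{refl}). Otherwise $0<|a|\leq3\sqrt2$, and $(a,\varepsilon)\leq6$ for every unit $\varepsilon$, so that $a\neq4\varepsilon$. Hence $\fa$ is $2\fp$, $3\Hq$ or $3\fp$. The norm is well defined on $V$ modulo $4$, $3$ or $6$, respectively. The integer $|w-v|^2-|w|^2=2-(w,v)$ is even, so it is divisible by $4$, $6$ or $6$. Again (\ref{refl}) gives the claim.

A triple as in (B) would give an element of $\fa$ outside $\fp$ of length at most $1+2\sqrt2<4$. This forces $\fa=3\Hq$.

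Lemma~\ref{poly} therefore applies to $G_1$. The vertices of $\beta$ form a spherical set, and $Q_\beta$ is a product of four $t$-gons. The group $C/t\Z^4$ acts faithfully on it, with vertex stabilizer $E_\beta$. So the polytope exists for $l=1$. It is infinite because each element of $V$ has at least twelve $\sim$-neighbors, so that $V$ is not spherical. Lemma~\ref{lift} gives the cases $l=2,4$.
\end{pf}

\subsection{Odd $t$, $\fa=2\Hq$}

Here $r_{uv}$ is no longer determined by the pair $u\sim v$, and a different group appears. Let $t\geq3$ be odd, and let $J$ be the group generated by four involutions $x_v$, $v\in\fp/2\Hq$, subject to
\begin{equation}\label{J}
w_{uv}\,x_z\,w_{uv}=x_{z+u+v}\qquad(u\neq v).
\end{equation}
These relations give $w_{uv}=w_{vu}$. Put $p_n=w_{0,d_n}$. For $n'\neq n$, the element $w_{uv}$ of the other pair of direction $d_n$ is $p_{n'}p_np_{n'}$. It acts on the generators as $p_n$ does. So $\delta=(p_np_{n'})^2$ is central, satisfies $\delta^2=1$, and is the same for all $n\neq n'$. The element $\kappa=p_1p_2p_3$ is also central, and $\kappa^2=\delta$. The quotient $J/\langle\kappa\rangle$ is
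\[
\big\langle x,p_1,p_2\;\big|\;x^2,\ p_1^2,\ p_2^2,\ (p_1p_2)^2,\ (xp_1)^t,\ (xp_2)^t,\ (xp_1p_2)^t\big\rangle .
\]
This is Coxeter's group $G^{t,t,t}$ \cite{Cox}; see \cite{EJ} for later work on these groups. We use his result that $G^{5,5,5}\cong PSL_2(11)$, of order $660$.

\begin{lemma}\label{Jlem}
For $t=3$ the four generators of $J$ coincide. For $t\geq5$ the element $\kappa$ has order $4$ and $x_ux_v$ has order $t$. The group $J$ has order $2640$ for $t=5$ and is infinite for $t\geq7$.
\end{lemma}

\begin{pf}
The group $G^{3,3,3}$ is the quotient of $\Sg_4$ by the normal closure of a $4$-cycle, so it is trivial. For $t=3$ the group $J$ is thus abelian, and (\ref{J}) gives the claim.

Let $\Pi$ be the group of order $16$ generated by the Pauli matrices $\pi_1,\pi_2,\pi_3$. Let $\pi_n$ act on $\fp/2\Hq$ as translation by $d_n$. Declare all pairs to be $\sim$-related, and assign $\pi_n$ to $\{0,d_n\}$ and $-\pi_n$ to the complementary pair. For $t\geq7$ Lemma~\ref{poly} gives an infinite group containing $\Pi$ in which $x_ux_v$ has order $t$. By (\ref{power}) it is a quotient of $J$, with $p_n\mapsto\pi_n$.

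For $t=5$ take the Pauli matrices over $\mathbb F_{121}$ and put
\[
x_0=-2(\pi_1+\pi_2+\pi_3),\qquad x_{d_n}=\pi_nx_0\pi_n .
\]
Then $x_0^2=12=1$. The matrix $x_0\pi_n$ has determinant $1$, and its trace $-4$ is a root of $X^2+X-1$, so it has order $5$. This gives a representation of $J$ with $p_n\mapsto\pi_n$. In both cases $\kappa$ maps to a scalar of order $4$.
\end{pf}

\begin{prop}\label{twoprop}
Let $\fa=2\Hq$ and let $t$ be odd. Then $\cP_3(\bs,\bt)$ exists if and only if $t\geq5$ and $l\geq2$. It is infinite for $t\geq7$. For $t=5$ its group has the order given in table~\ref{tab}.
\end{prop}

\begin{pf}
In $G_1$ both $r_{0,1+i}$ and $r_{0,1-i}$ equal $w_{0,d_1}$, so $F$ does not embed.

Write $w_\nu=w_{u_\nu v_\nu}$. In $G_4$ the relation for a cell with center $c$ reads
\begin{equation}\label{four}
w_1w_2w_3w_4=\eta_d,\qquad\eta_d(q)=2c-q .
\end{equation}
The element $\eta_d\in F$ depends only on the direction $d\equiv2c$, and it acts on $V$ as translation by $d$. Since different cosets commute, the generators in each coset satisfy (\ref{J}). For $t=3$ this gives $y_\nu^2=1$ in every $G_l$, so the vertex-figure collapses. From now on let $t\geq5$.

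Comparing (\ref{four}) for two cells which differ in two cosets shows that the four elements $\delta$ coincide. Let $M$ be the product of four copies of $J$ with these elements identified. Then $|M|=|J|^4/8$, the group $F$ acts on $M$ by permuting the $x_v$, and
\[
G_l=(M\rtimes F)/N_l\qquad(l=2,4),
\]
where $N_l$ is the normal closure of the relators.

The relators for $l=4$ centralize $M$. By the parity statement they depend only on $d$. So they are three commuting involutions, and their images $\eta_d$ in $F$ are independent. Hence $|N_4|=8$.

Now let $l=2$, and let $\iota$ be the central element $q\mapsto-q$ of $F$. A relator $w_1w_2r_1r_2$ carries a label $(\lambda,\mu,d)$, consisting of two cosets and a direction. For the diagonals $\{0,1+i\}$ and $\{1,i\}$ of $\beta$, the product $r_1r_2$ is
\[
h_1:\ (q_0,q_1,q_2,q_3)\mapsto(1-q_0,\,1-q_1,\,q_2,\,q_3).
\]
It translates these two cosets by $d_1$ and fixes the other two pointwise. So the relators are involutions which centralize $M$.

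For the same two cosets and the centers $\frac12(\pm1\pm i)$ we obtain the same relator. For the centers $\frac12(\pm j\pm k)$ the pair $\{1,i\}$ is replaced by $\{j,k\}$ and $h_1$ by $\iota h_1$, so the relator is multiplied by $\delta\iota$. Translation by $1+j$ changes both pairs and commutes with $h_1$, so it does not change the relator. By (\ref{centers}), therefore, $\delta\iota\in N_2$, and modulo $\delta\iota$ a relator depends only on its label.

Next multiply the relators for the same two cosets and the centers $\frac12d_1$, $\frac12d_2$, $\frac12d_3$. The three corresponding half-turns have product $\iota$, and the result is $\kappa_0^{-1}\kappa_1^{-1}\iota=\kappa_0\kappa_1^{-1}\delta\iota$. Here $\kappa_\lambda$ is the element $\kappa$ of the coset $\lambda$. Thus $N_2$ contains the normal subgroup
\[
Z=\langle\,\delta\iota,\ \kappa_\lambda\kappa_\mu^{-1}\,\rangle ,
\]
which has order $16$ and meets $F$ trivially.

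Conjugation by a relator preserves all labels, so $N_2/Z$ is abelian. Its generators $n(\lambda,\mu,d)$ satisfy
\[
n(\lambda,\mu,d)\,n(\mu,\mu',d)=n(\lambda,\mu',d),\qquad n(\lambda,\mu,d_1)\,n(\lambda,\mu,d_2)\,n(\lambda,\mu,d_3)=1 .
\]
So $|N_2/Z|\leq2^6$. On the other hand, the projection of $N_2$ to $F$ acts on $V$ as the group $A$ of all permutations which translate the four cosets by amounts with sum zero. As $|A|=2^6$, we obtain $N_2/Z\cong A$ and $|N_2|=2^{10}$.

We can now verify existence for $l=2$. An element of $N_2\cap F$ centralizes $M$, so it acts trivially on $V$ and lies in $Z\cap F=1$. Thus $F$ embeds. The elements $y_\nu^2$ generate a group $(\Z/t)^4$ in $M$, which survives in $G_2$ because $N_2$ is a $2$-group. The kernel of $C\to G_2$ acts trivially on it, so this kernel is a sublattice of $t\Z^4$. By Lemma~\ref{lift} it is the prescribed one.

Finally, suppose that $m\in\langle x_v:v\in\beta\rangle$ has its image in $F$. Then $m$ permutes the $x_v$ as an element of $A$. Each of its four components lies in a dihedral group of order $2t$ and acts on its coset as a translation. A non-trivial rotation in this dihedral group cannot do so, since it has odd order and is not central. So each component is $1$ or $w_\nu$, and an even number are non-trivial. Hence $m$ equals a product of the $r_\nu$ in $G_2$, and lies in $E_\beta$. The polytope exists for $l=2$, and by Lemma~\ref{lift} for $l=4$.

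The remaining statements follow from Lemma~\ref{Jlem}, since $|F|=2^{11}\cdot3^2$ and, for $t=5$, $|M|=2^5\cdot660^4$.
\end{pf}

Propositions~\ref{evenprop}, \ref{oddprop} and \ref{twoprop} prove Theorem~\ref{main}.

\subsection{The case $t=3$}

Together with Proposition~\ref{twoprop}, the next result proves Theorem~\ref{second}(a).

\begin{prop}
If $t=3$ and $|\bs|\geq9$, then $\cP_3(\bs,\bt)$ exists and is infinite.
\end{prop}

\begin{pf}
By Lemma~\ref{lift} we may take $l=1$. This time we impose the vertex relation first. The resulting quotient of $W_3$ is $\Gamma=\Gamma_0\rtimes\Sg_4$, where $\Sg_4=\langle\tau_2,\tau_3,\tau_4\rangle$. The group $\Gamma_0$ is the simply laced Coxeter group of the tree with center $\tau_0$ and four legs $r_\nu,x_{u_\nu}$. The eigenvalues of this tree are $0$, $\pm\sqrt5$, and $\pm1$ three times each. So its root lattice has signature $(8,1)$, and $\Gamma$ is a discrete group of isometries of hyperbolic $8$-space.

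The nodes $\tau_0,r_1,\dots,r_4$ form an affine diagram $\tilde D_4$. Its null root $e$ has stabilizer $W(\tilde D_4)\rtimes\Sg_4=E$. By (\ref{dist}) the images of $B(e)$ have disjoint interiors. Two of them are tangent, since $(e,x_0e)=-1$.

The translation lattice of $W(\tilde D_4)$ has index $4$ in that of $E$, so it is $\fp$. Its shortest translations have length $1$ on $\partial B(e)$, as in (\ref{transl}). So on the four-dimensional factor of $\partial B(e)$ spanned by the roots of $\tilde D_4$, the element $T_a$ acts as a translation of length $|a|/\sqrt2$. As $9/\sqrt2>2\pi$, Lemma~\ref{horo} applies with $N_{B(e)}=\fa$.

Hence $G_1$ is infinite and contains both $F$ and the finite group $C/3\Z^4$. The subgroup $E_\beta$ is maximal in the latter, because it acts irreducibly on $(\Z/3)^4$. If the intersection were larger than $E_\beta$, we would therefore have $G_1=F$, which is finite.
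\end{pf}

\section{Types $\{3,3,3,4,3\}$ and $\{3,3,4,3,3\}$}\label{othersec}

Let $N(\fa)$ denote the normal closure in $W_1$ of the translations by $\fa$.

\subsection{Reduction modulo five}\label{fivesec}

The parameter $(5,0,0,0)$ is too short for Lemma~\ref{horo} in both types. We treat it by working in $\Lambda/5\Lambda$.

\begin{prop}\label{five}
The group $W_1/N(5\Hq)$ has a subgroup of finite index which maps onto $\Z$.
\end{prop}

\begin{pf}
Let $\varphi$ be the odd function on $\Z/5$ with $\varphi(1)=1$ and $\varphi(2)=0$. For $\mY\in\Lambda/5\Lambda$ and points $p,p'$ of hyperbolic space put
\[
\Phi_{\mY}(p,p')=\tfrac14\sum_\alpha\varphi\big((\alpha,\mY)\big)\,\big(\operatorname{sgn}(\alpha,p')-\operatorname{sgn}(\alpha,p)\big).
\]
Here $\alpha$ runs through the long roots, which form the $W_1$-orbit of $(1,-1,0)$. The sum is finite, additive along paths, and invariant under the simultaneous action of $W_1$ on $\mY$, $p$ and $p'$. So $\psi_{\mY}(g)=\Phi_{\mY}(p,gp)$ defines a homomorphism from the stabilizer of $\mY$ to $\frac12\Z$, independent of $p$. By (\ref{transl}) this stabilizer contains $N(5\Hq)$.

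The long roots with vertical mirrors are $(n,0,\varepsilon)$, with $n\in\Z$ and $\varepsilon$ a unit. The mirror of such a root is $(\varepsilon,q)=n$, and its product with $\mY=(y^+,y^-,z)$ is $(\varepsilon,z)-ny^-$. The other mirrors are hemispheres of radius at most $1$.

Suppose that $\det\mY\equiv3$. We claim that $\psi_{\mY}$ kills $N(5\Hq)$. Since $W_1$ preserves the determinant, it suffices to consider the elements $T_{5a}$. Taking $p$ at a great height gives
\[
\psi_{\mY}(T_{5a})=\tfrac12\sum_\varepsilon\,(\varepsilon,a)\sum_{n\bmod5}\varphi\big((\varepsilon,z)-ny^-\big).
\]
If $y^-\not\equiv0$ the inner sums vanish. If $y^-\equiv0$ then $|z|^2\equiv2$, and we need
\begin{equation}\label{design}
\sum_\varepsilon\varphi\big((\varepsilon,z)\big)\,\varepsilon=0 .
\end{equation}
There are $120$ classes of norm $2$ in $\Hq/5\Hq$. They form two orbits of $W(F_4)$, of sizes $24$ and $96$, represented by $1+i$ and by $2z_0$ with $z_0=i+j+k$. For $z=1+i$ all products $(\varepsilon,z)$ are $0$ or $\pm2$, so (\ref{design}) holds. For $z=2z_0$ the sum is fixed by the stabilizer of $z_0$, so it is a multiple of $z_0$. The product $(\varepsilon,z_0)$ takes the values $1,2,3$ for $6,3,2$ units, respectively. The product of the sum with $z_0$ is therefore $12\,(\varphi(2)+\varphi(4)+\varphi(6))=0$. This proves the claim.

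It remains to find a non-zero value. Let $p=(1,1,0)$, which is fixed by $\rho_0$. Let $\mY=(y^+,y^-,0)$, and let $c$ be obtained from $2+i$ by a signed permutation of coordinates. The only hemispheres which contribute to $\Phi_{\mY}(T_cp,p)$ are those through $p$ and $T_cp$. Their contributions cancel, because $|c|^2=5$. The product $(\varepsilon,c)$ takes the values $1,2,3,4$ for $4,1,4,1$ units, respectively. Mirrors through an endpoint count one half, so
\begin{align*}
\Phi_{\mY}(T_cp,p)&=8\varphi(y^-)+\tfrac{11}2\varphi(2y^-)+3\varphi(3y^-)+\tfrac12\varphi(4y^-)\\
&=\tfrac{15}2\varphi(y^-)+\tfrac52\varphi(2y^-).
\end{align*}
Now take $\mY=(3,1,0)$, $a=2+i$ and $b=-1+2i$. By (\ref{transl}), both $g_1=T_a$ and $g_2=\rho_0T_b\rho_0$ send $\mY$ to $\mZ=(3,1,a)$ modulo $5$. Hence
\[
\psi_{\mZ}(g_1g_2^{-1})=\Phi_{\mZ}(g_2p,g_1p)=\Phi_{\mY}(T_{-a}p,p)-\Phi_{\rho_0\mY}(T_{-b}p,p)=\tfrac{15}2-\tfrac52=5 .
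\]
As $\det\mZ\equiv3$, the proposition follows.
\end{pf}

\subsection{Type $\{3,3,4,3,3\}$}

\begin{prop}
If $|\bs|,|\bs'|\geq5$, then $\cP_2(\bs,\bs')$ exists and is infinite.
\end{prop}

\begin{pf}
Suppose first that $\bs=\bs'=(5,0,0,0)$. The polytope exists by \cite[Section 4]{MoS1}, where this is shown with any odd prime in place of $5$. All its relators lie in $N(5\Hq)$, and $W_2$ has finite index in $W_1$. So it is infinite by Proposition~\ref{five}.

Otherwise we may assume by duality that $|\bs'|\geq4\sqrt2$. Put $h=0.79$. Expand the Ford balls in the $W_2$-orbit of $\infty$ by the distance $\log(1/h)$, and shrink those in the orbit of $0$ by the same distance. Since $h^2>\frac12$, the interiors remain disjoint by (\ref{dist}) and (\ref{even}). The balls at $\infty$ and $0$ remain tangent. On their boundaries the translations to be killed have lengths at least
\[
|\bs|/h>6.32\qquad\text{and}\qquad\sqrt2\,|\bs'|\,h\geq6.32 .
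\]
Both exceed $2\pi$. The two stabilizers are the facet and vertex groups, which meet in $\langle\rho_2,\dots,\rho_5\rangle$. So Lemma~\ref{horo} gives both assertions.
\end{pf}

\subsection{Type $\{3,3,3,4,3\}$}

Existence is known here \cite{MoS2}, and the following completes the proof of Theorem~\ref{second}.

\begin{prop}
If $|\bs|\geq5$, then $N(\fa)$ has infinite index in $W_1$.
\end{prop}

\begin{pf}
For $|\bs|\geq7$ apply Lemma~\ref{horo} to the Ford balls. By Proposition~\ref{five}, only $\fa=4\fp$ and $\fa=6\Hq$ remain.

Every cusp is $W_3$-equivalent to $\infty$ or $\omega$. So by Section~\ref{subsec} the group $N(4\fp)$ lies in $W_3$, and $W_3/N(4\fp)$ is the group of $\cP_3((4,0,0,0),(4,4,0,0))$. It is infinite by Proposition~\ref{evenprop}.

For $\fa=6\Hq$ we use twisting once more. Put
\[
D=\langle\rho_0,\rho_1,\rho_2,\rho_3,\rho_4\rho_3\rho_4\rangle\cong W(D_5),\qquad W'=\langle D,\rho_5\rangle\cong W(B_4^{++}).
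\]
The group $W'$ contains the normal subgroup $W(D_4^{++})$ generated by the long reflections, so $W_1=W'\langle\rho_4,\rho_5\rangle$; compare \cite[Section 5]{FKN}. Hence $N(6\Hq)$ is also the normal closure in $W'$ of the translations by $6\Hq$.

The reflection $\rho_5$ commutes with the first four generators of $D$, and its product with the last has order $4$. So $W'=P\rtimes D$ for a right-angled Coxeter group $P$. The generators of $P$ are the $16$ conjugates of $\rho_5$ under $D$. They correspond to the vertices of the five-dimensional half-cube and commute when adjacent. Replace every label $\infty$ in its diagram by $3$. Each node then has five neighbors, so we obtain an infinite Coxeter group, and with it an infinite quotient of $W'$.

Since $D$ contains the map $q\mapsto1+i-q$, the translation $T_{i-j}$ is a product of two generators of $P$. So its cube is killed, and so are the cubes of its conjugates $T_{i+j}$ and $T_{1\pm k}$. These cubes generate a lattice containing $6\Hq$, and the quotient kills $N(6\Hq)$.
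\end{pf}

\end{document}
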